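\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pext}{Pext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Prod}{Prod}
\DeclareMathOperator{\Fib}{Fib}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\FC}{\mathcal{F}_C}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\ZZ}{\mathrm{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Gorenstein flat covers relative to an arbitrary module}
\author{Claude}
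\date{Autonomous unpublished manuscript}

\begin{abstract}
Gorenstein flat covers exist over every ring. We prove that Gorenstein flat covers relative to a module $C$ exist for every $C$ over a countable ring, and for every pure-projective $C$ over any ring. We also show that they can fail to exist for a finitely generated $w^+$-tilting module over a ring of cardinality $\aleph_1$. The same example answers a question of Bennis, El Maaouy, Garc\'ia Rozas and Oyonarte in the negative.
\end{abstract}
\maketitle

\section{Introduction}

Precovers by a class of modules provide the resolutions used in relative homological algebra, and covers provide minimal ones (see \cite{EJ00}). Flat covers exist over every ring \cite{BBE01}. For Gorenstein flat modules, covers were obtained over right coherent rings by Enochs, Jenda and L\'opez-Ramos \cite{EJLR04}, and precovers over all rings by Yang and Liang \cite{YL14}. Later \v{S}aroch and \v{S}\v{t}ov\'i\v{c}ek \cite{SS20} showed that, over any ring, Gorenstein flat modules are closed under extensions and form a covering class. Versions in which the injective modules of the definition are replaced by other classes appear in \cite{EIP20, GHW26}.

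One can also change the modules used in the right half of a complete flat resolution. Holm and J{\o}rgensen \cite{HJ06} did this for a semidualizing module, and Bennis, El Maaouy, Garc\'ia Rozas and Oyonarte \cite{BEGO22} for an arbitrary $R$-module $C$. Write $M^+=\Hom_{\mathbb Z}(M,\mathbb{Q}/\mathbb{Z})$, and let $\FC$ be the class of modules $M$ with $M^+\in\Prod(C^+)$. A module is \emph{$G_C$-flat} if it is the kernel of $X^0\to X^1$ in an exact sequence
$$\cdots\to F^{-2}\to F^{-1}\to X^0\to X^1\to\cdots,$$
with $F^n$ flat and $X^n\in\FC$, which stays exact under $Y\otimes_R-$ for all $Y\in\Prod(C^+)$. For $C=R$ these are the Gorenstein flat modules. The module $C$ is \emph{$\prod$-Tor-orthogonal} if $\Tor^R_{\geq1}((C^+)^S,C)=0$ for all sets $S$. It is \emph{$w^+$-tilting} if in addition $R$ is $G_C$-flat.

The approximation theory of \cite{BEGO22, BEGO} depends on $G_C$-flat modules being closed under extensions. For a $\prod$-Tor-orthogonal module $C$, three cases in which this holds are listed in \cite[Section 2]{BEGO}: $C$ is a flat generator (the theorem of \cite{SS20}); $\FC$ is closed under products; or all modules have finite $\FC$-dimension. It is asked there whether it holds for every $\prod$-Tor-orthogonal $C$; see also \cite[Question 4]{BEGO22}. Our first result needs no orthogonality assumption. For $C=R$ it gives the theorem of Yang and Liang and the existence of Gorenstein flat covers.

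\begin{thmA}
Let $R$ be any ring and $C$ any $R$-module. Then every $R$-module has a $G_C$-flat precover. Suppose that one of the following holds:
\begin{enumerate}
\item $R$ is countable;
\item $C$ is pure-projective, for instance finitely presented;
\item every module in $\FC$ is a direct limit of countably presented modules in $\FC$.
\end{enumerate}
Then the $G_C$-flat modules are closed under extensions and direct limits, and every $R$-module has a $G_C$-flat cover.
\end{thmA}

One would like to drop these hypotheses. Our second result shows that this is impossible, and answers the question above.

\begin{thmB}
There are a ring $R$ of cardinality $\aleph_1$ and a finitely generated $w^+$-tilting $R$-module $C$ such that the $G_C$-flat modules are closed neither under extensions nor under direct summands. Some $R$-module has no $G_C$-flat cover.
\end{thmB}

Over this ring every module in $\FC$ is a directed union of $\aleph_1$-presented pure submodules, which lie in $\FC$. So the cardinal bounds in (1) and (3) are optimal, and in (2) ``finitely presented'' cannot be weakened to ``finitely generated''. No axiom beyond ZFC is used.

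The precovers in Theorem A come from the argument of \cite{YL14}. For the covers we work with the injective objects of $\FC$, which replace the complexes of projective modules used in \cite{SS20}. The example for Theorem B is built from a flat module of projective dimension two.

\section{Preliminaries}

Rings are associative with identity, and modules are left modules unless we say otherwise. We write $\Add(M)$ and $\Prod(M)$ for the summands of direct sums and of products of copies of $M$. Complexes are indexed cohomologically, with cycles $\ZZ^n$, cohomology $\HH^n$ and shifts $X[n]^m=X^{m+n}$. The total Hom complex is $\Hom^\bullet$, and $\underline M$ is the module $M$ placed in degree $0$.

A short exact sequence of modules or complexes is \emph{pure} if it is a direct limit of split exact sequences. We write $\Pext^1$ for the group of pure extensions of modules. A complex $K$ is \emph{pure exact} if it is exact and each $\ZZ^n(K)$ is pure in $K^n$; equivalently, $\Hom(U,K)$ is exact for all finitely presented modules $U$. For a homomorphism $f:N\to N'$ we have
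\begin{equation}\label{pure}
N^+\otimes f\ \text{is injective}\quad\Longrightarrow\quad f\ \text{is a pure monomorphism},
\end{equation}
since the hypothesis makes $\Hom(N^+,f^+)$ onto, and hence $f^+$ a split epimorphism.

\begin{df}
Let $\mathcal L$ be a class of objects. A morphism $p:L\to M$ with $L\in\mathcal L$ is an \emph{$\mathcal L$-precover} if all morphisms from objects of $\mathcal L$ to $M$ factor through $p$. It is an \emph{$\mathcal L$-cover} if, moreover, $pg=p$ forces $g:L\to L$ to be invertible.
\end{df}

We collect the known results that will be used.

\begin{lem}\label{known}
Let $R$ be any ring.
\begin{enumerate}
\item If a class of complexes is closed under direct sums and pure quotients, then every complex has a precover by this class \cite{CPT10}.
\item A class closed under well-ordered direct limits is closed under all direct limits \cite[1.7]{AR94}. A module that has a precover by such a class has a cover \cite[Corollary 5.2.7]{EJ00}.
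\item If $Q$ is a complex of pure-projective modules and $L$ is pure exact, then $\Hom^\bullet(Q,L)$ is exact \cite{Emm16}.
\item For a module $B$, let $\langle B\rangle$ be the class of pure submodules of direct limits of products of copies of $B$. This is the definable class generated by $B$. It is closed under direct summands and under $B'\mapsto B'^{++}$ (see \cite[Section 3.4]{Pre09}).
\item An $\aleph_1$-presented flat module has projective dimension at most two \cite{Oso68}.
\end{enumerate}
\end{lem}

\begin{lem}\label{tower}
The complex $\Hom^\bullet(K,L)$ is exact in each of the following cases.
\begin{enumerate}
\item $L^i=0$ for $i\ll0$, and every $\Hom(K,L^i)$ is exact.
\item $K$ is the union of a continuous well-ordered chain $(K_\alpha)$ of degreewise split subcomplexes, with $K_0=0$ and every $\Hom^\bullet(K_{\alpha+1}/K_\alpha,L)$ exact.
\end{enumerate}
\end{lem}

\begin{proof}
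In (1) use the quotients $L^{\leq n}$ of $L$, and in (2) use the $K_\alpha$. They express $\Hom^\bullet(K,L)$ as the limit of a continuous well-ordered inverse system which starts at $0$ and whose successive maps are onto with exact kernels. For any cycle of the limit, a preimage under the differential can then be chosen by transfinite induction.
\end{proof}

\begin{lem}\label{functor}
Let $\Phi$ be an additive functor from $R$-modules to abelian groups which preserves direct limits. If $\Phi(C)=0$, then $\Phi(M)=0$ for all $M\in\FC$.
\end{lem}

\begin{proof}
On finitely presented modules $\Phi$ has a presentation
$$\textstyle\bigoplus_j\Hom(V_j,-)\to\bigoplus_i\Hom(U_i,-)\to\Phi\to0$$
with $U_i$ and $V_j$ finitely presented. By passing to direct limits it holds on all modules. Since $\Hom(U,M)^+\cong M^+\otimes U$ for finitely presented $U$, we get $\Phi(M)^+\cong\Psi(M^+)$, where $\Psi(B)=\Ker(\prod_iB\otimes U_i\to\prod_jB\otimes V_j)$. If $M\in\FC$, then $M^+$ is a summand of some $(C^{(S)})^+$. Thus $\Phi(M)^+$ is a summand of $\Phi(C^{(S)})^+=0$.
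\end{proof}

\begin{df}
A nonempty class $\X$ of modules is \emph{pure-closed} if it is closed under direct sums, and the middle term of a pure short exact sequence lies in $\X$ exactly when both end terms do. A module $N$ is \emph{$\X$-injective} if $N\in\X$ and $\Pext^1(X,N)=0$ for all $X\in\X$.
\end{df}

A pure-closed class is closed under direct limits. The class $\FC$ is pure-closed, because $(-)^+$ takes sums to products and pure exact sequences to split ones.

\section{Existence of relative Gorenstein flat covers}

In this section $\X$ is a pure-closed class of $R$-modules, and $\Y$ is a class of right $R$-modules containing $X^+$ for all $X\in\X$. A complex is \emph{$\Y$-exact} if it is exact and stays so under $Y\otimes_R-$ for all $Y\in\Y$. Let $\mathbf E$ be the class of $\Y$-exact complexes $F$ with $F^n$ flat for $n<0$ and $F^n\in\X$ for $n\geq0$. Let $\G$ be the class of modules isomorphic to $\ZZ^0(F)$ for some $F\in\mathbf E$. For $(\X,\Y)=(\FC,\Prod(C^+))$ this is the class of $G_C$-flat modules.

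By a \emph{coresolution} of $M$ we mean a $\Y$-exact complex $0\to M\to X^0\to X^1\to\cdots$ with all $X^n\in\X$. Thus $M\in\G$ if and only if $M$ has a coresolution and $\Tor_{\geq1}^R(Y,M)=0$ for all $Y\in\Y$. We consider the condition
\begin{itemize}
\item[$(*)$] every module in $\X$ is a direct limit of countably presented modules in $\X$.
\end{itemize}

\begin{lem}\label{enough}
Every module in $\X$ is a pure submodule of an $\X$-injective module. Every module in $\G$ has a coresolution by $\X$-injective modules.
\end{lem}

\begin{proof}
Put $\kappa=|R|+\aleph_0$. For each $S\in\X$ of cardinality at most $\kappa$, up to isomorphism, fix a pure exact sequence $0\to K_S\to Q_S\to S\to0$ with $Q_S$ pure-projective. Given $X\in\X$, the small object argument yields a transfinite composite $X\to N$ of pushouts of the maps $K_S\to Q_S$ such that every map $K_S\to N$ extends to $Q_S$. Then $X$ is pure in $N$, $N\in\X$, and $\Pext^1(S,N)=0$ for all these $S$. Each module in $\X$ is the union of a continuous chain of pure submodules with factors of cardinality at most $\kappa$, and these factors lie in $\X$. So $N$ is $\X$-injective by Eklof's lemma for pure extensions.

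Now take a coresolution of $M$, and embed $X^n$ purely in an $\X$-injective module $N$. Replace $X^n$ by $N$, and $X^{n+1}$ by the pushout of $N\leftarrow X^n\to X^{n+1}$. The new complex contains the old one as a degreewise pure subcomplex, with contractible quotient $N/X^n\xrightarrow{1}N/X^n$. It is therefore again a coresolution of $M$. Do this for $n=0,1,2,\dots$ in turn; each term changes at most twice.
\end{proof}

The next lemma is where countability enters. Its second half adapts Neeman's treatment of complexes of flat modules in \cite{Nee08}.

\begin{lem}\label{orth}
Assume $(*)$. Let $L$ be a pure exact complex with $L^i=0$ for $i\ll0$ and $\Pext^1(\X,L^i)=0$ for all $i$. Then $\Hom^\bullet(X,L)$ is exact for every complex $X$ with terms in $\X$.
\end{lem}

\begin{proof}
Let $\mathcal S$ be a set of representatives of the complexes whose terms are countably presented modules in $\X$. For $S\in\mathcal S$, choose a degreewise pure exact sequence $0\to Q_1\to Q_0\to S\to0$ in which $Q_0$ has pure-projective terms. A countably presented module is the direct limit of a sequence of finitely presented modules, so it has pure-projective dimension at most one. Hence $Q_1$ also has pure-projective terms. Since $\Pext^1(S^n,L^i)=0$, the sequence stays exact under $\Hom^\bullet(-,L)$. By Lemma \ref{known}(3), $\Hom^\bullet(S,L)$ is exact.

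Apply the small object argument to $X$ and the inclusions $S\to\operatorname{Cone}(1_S)$ for $S\in\mathcal S$. It gives a degreewise split inclusion $X\subseteq K$ such that every morphism from a member of $\mathcal S$ to $K$ is null-homotopic, and $K/X$ has a continuous degreewise split filtration with factors in $\mathcal S$. The terms of $K$ lie in $\X$, and $\Hom^\bullet(K/X,L)$ is exact by Lemma \ref{tower}(2).

We claim that $K$ is pure exact. In $(*)$ we may pass to the limits of the countable directed subsystems, and so assume that every countable set of indices has an upper bound. Hence any map from a countably presented module to a module in $\X$ factors through a countably presented module in $\X$.

Let $x:U\to\ZZ^n(K)$ be a map with $U$ finitely presented, and put $V^n=U$. Given a countably presented module $V^m$ and a map $V^m\to\ZZ^m(K)$, choose a factorization $V^m\to S^m\to K^m$ with $S^m\in\X$ countably presented. Put $V^{m+1}=\Coker(V^m\to S^m)$. This module is countably presented, and the differential of $K$ induces a map $V^{m+1}\to\ZZ^{m+1}(K)$. The composites $S^m\to V^{m+1}\to S^{m+1}$ define a complex $S$ in degrees $\geq n$ with a morphism $\varphi:S\to K$. Moreover $x=\varphi^n\iota$, where $\iota:U\to S^n$ satisfies $d\iota=0$. Writing $\varphi=dh+hd$, we get $x=dh\iota$. This proves the claim.

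The cycles of $K$ now lie in $\X$, so every $\Hom(K,L^i)$ is exact. By Lemma \ref{tower}(1), $\Hom^\bullet(K,L)$ is exact, and therefore so is $\Hom^\bullet(X,L)$.
\end{proof}

The passage to a definable class in the next proof is an idea of \cite{SS20}; for the use of pure-injective coresolutions, compare \cite{EK24}.

\begin{lem}\label{key}
Assume $(*)$. If $M\in\G$ and $N$ is $\X$-injective, then $\Ext^1_R(M,N)=0$ and $\Hom(-,N)$ leaves every coresolution of $M$ exact.
\end{lem}

\begin{proof}
Splice a projective resolution of $M$ with the given coresolution to obtain $F\in\mathbf E$. It suffices to show that $\Hom(F,N)$ is exact.

Let $\mathcal B$ be the class of right modules $B$ for which $B\otimes_RF$ is exact, or equivalently $\Hom(F,B^+)$ is exact. The first description shows that $\mathcal B$ is closed under direct limits. The second shows that it is closed under pure submodules, as their character modules are summands of $B^+$. It contains $(N^+)^S\cong(N^{(S)})^+$ for every set $S$. Thus $\langle N^+\rangle\subseteq\mathcal B$.

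Put $N_0=N$, $J^i=N_i^{++}$ and $N_{i+1}=J^i/N_i$. Then
$$L=(0\to N\to J^0\to J^1\to\cdots)$$
is pure exact, and each $J^i$ is pure-injective. Since $N_{i+1}^+$ is a summand of $(N_i^+)^{++}$, Lemma \ref{known}(4) gives $N_i^+\in\langle N^+\rangle$ for all $i$. So every $\Hom(F,J^i)$ is exact, and $\Hom^\bullet(F,J)$ is exact by Lemma \ref{tower}(1).

On the other hand, $\Hom^\bullet(F^{\geq0},L)$ is exact by Lemma \ref{orth}, and $\Hom^\bullet(F^{<0},L)$ is exact by Lemma \ref{known}(3). Hence $\Hom^\bullet(F,L)$ is exact. The degreewise split sequence $0\to J\to L\to\underline N[1]\to0$ completes the proof.
\end{proof}

\begin{thm}\label{general}
Every $R$-module has a $\G$-precover. If $(*)$ holds, then $\G$ is closed under extensions and direct limits, and every $R$-module has a $\G$-cover.
\end{thm}

\begin{proof}
For precovers we follow \cite{YL14}. A pure short exact sequence of complexes is degreewise pure, and it stays exact under each functor $\HH^n(B\otimes_R-)$. So $\mathbf E$ is closed under pure quotients, as well as under direct sums. By Lemma \ref{known}(1), each $\underline M[1]$ has an $\mathbf E$-precover $E\to\underline M[1]$. For an exact complex $F$, morphisms $F\to\underline M[1]$ correspond naturally to maps $\ZZ^0(F)\to M$. Hence $\ZZ^0(E)\to M$ is a $\G$-precover.

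Now assume $(*)$. Lemma \ref{key} and the usual comparison argument give the following.
\begin{itemize}
\item[$(\dagger)$] If $M\to X$ is a coresolution of $M\in\G$ and $N=(N^0\to N^1\to\cdots)$ is a complex of $\X$-injective modules, then every map $M\to\ZZ^0(N)$ extends to a morphism $X\to N$.
\end{itemize}
The vanishing of $\Tor_{\geq1}^R(\Y,-)$ passes to extensions and direct limits, so we only have to construct coresolutions.

Let $0\to M'\to M\xrightarrow{p}M''\to0$ be exact with $M',M''\in\G$. Take a coresolution $j:M''\to X$ and, by Lemma \ref{enough}, a coresolution $M'\to N$ by $\X$-injective modules. By Lemma \ref{key}, the map $M'\to N^0$ extends to $h:M\to N^0$, and $dh$ induces a map $M''\to\ZZ^1(N)$. By $(\dagger)$ there are maps $t^n:X^n\to N^{n+1}$ with $t^0jp=dh$ and $t^{n+1}d=dt^n$. Form the complex
$$0\to M\xrightarrow{(h,\,jp)}N^0\oplus X^0\to N^1\oplus X^1\to\cdots,$$
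with differential $(y,x)\mapsto(dy-(-1)^nt^nx,\,dx)$ in degree $n$. It is an extension of the two given coresolutions, and it remains one after applying $Y\otimes_R-$ because $\Tor_1^R(Y,M'')=0$. So it is a coresolution, and $M\in\G$.

Next consider a well-ordered direct system in $\G$. By inserting the direct limits of its initial segments, we obtain a continuous system $(M_\alpha)_{\alpha\leq\mu}$ in which $M_0=0$, every $M_{\alpha+1}$ lies in $\G$, and $M_\mu$ is the limit in question. By induction we build a direct system of coresolutions of the $M_\alpha$, which also shows that $M_\alpha\in\G$. At a successor step, choose a coresolution of $M_{\alpha+1}$ by $\X$-injective modules and apply $(\dagger)$ to $M_\alpha\to M_{\alpha+1}$. At a limit step, take the direct limit of the earlier coresolutions. Thus $M_\mu\in\G$, and Lemma \ref{known}(2) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem A]
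Apply Theorem \ref{general} to $\X=\FC$ and $\Y=\Prod(C^+)$. It remains to show that each of (1) and (2) implies (3). Over a countable ring every module is the directed union of its countable pure submodules, and these are countably presented. So (1) implies (3).

Let $C$ be pure-projective and $U$ finitely presented. Let $\Phi(M)$ be the quotient of $\Hom(U,M)$ by the subgroup of composites $U\to Q\to U'\to M$ with $Q\in\Add(C)$ and $U'$ finitely presented. As the cokernel of a map $\bigoplus\Hom(U',-)\to\Hom(U,-)$, the functor $\Phi$ preserves direct limits. Write $C$ as a summand of a direct sum of finitely presented modules. A map $U\to C$ has image in a finite subsum $U'$, so it factors as $U\to C\to U'\to C$. Thus $\Phi(C)=0$, and $\Phi$ vanishes on $\FC$ by Lemma \ref{functor}.

Now write $M\in\FC$ as $\varinjlim_{i\in D}M_i$ with each $M_i$ finitely presented. Taking $U=M_i$, we find $j(i)\geq i$ such that $M_i\to M_{j(i)}$ factors through $\Add(C)$. Let $D_0\subseteq D$ be countable, directed and closed under $i\mapsto j(i)$. Then $\varinjlim_{i\in D_0}M_i$ is countably presented. It is also the direct limit of a sequence in $\Add(C)$, so it lies in $\FC$. Since $M$ is the direct limit of these modules, (3) holds.
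\end{proof}

\section{Covers can fail to exist over a ring of cardinality $\aleph_1$}

All rings in this section are $\mathbb F_2$-algebras, so signs play no role. Let $A$ be the Boolean ring of locally constant functions from the compact ordinal space $[0,\omega_1]$ to $\mathbb F_2$. It has cardinality $\aleph_1$, and all its modules are flat. Let $I$ be the ideal of functions vanishing at $\omega_1$, and put $Q=A/I$.

\begin{lem}\label{boole}
We have $\Ext^1_A(Q,P)=0$ for every free $A$-module $P$. There is an exact sequence $0\to P^0\to P^1\to P^2\to Q\to0$ with each $P^i$ free, in which $P^0\to P^1$ does not split.
\end{lem}

\begin{proof}
A free module $P$ consists of the locally constant functions from $[0,\omega_1]$ to a vector space $V$. The ideal $I$ is generated by the characteristic functions of the intervals $[0,\alpha]$ with $\alpha<\omega_1$. So $\Hom_A(I,P)$ consists of the locally constant functions $g:[0,\omega_1)\to V$. For each nonzero limit ordinal $\delta<\omega_1$, such a $g$ is constant on an interval $(r(\delta),\delta]$ with $r(\delta)<\delta$. By Fodor's lemma $r$ is constant on an unbounded set, so $g$ is eventually constant. Hence $P\to\Hom_A(I,P)$ is bijective, that is, $\Hom_A(Q,P)=0=\Ext_A^1(Q,P)$.

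By Lemma \ref{known}(5), $Q$ has a resolution as stated with $P^1,P^2$ free and $P^0$ projective. Adding a large free module to $P^0$ and $P^1$ makes $P^0$ free. If $P^0\to P^1$ split, then $I$ would be projective, and so $\Ext^1_A(Q,I)=0$. Then $Q$ would be a summand of $A$, contrary to $\Hom_A(Q,A)=0$.
\end{proof}

Let $T$ be the ring of upper triangular $6\times6$ matrices over $A$ whose diagonal entries lie in the subrings
$$(T_1,\dots,T_6)=(A,\ \mathbb F_2,\ \mathbb F_2,\ \mathbb F_2,\ A,\ \mathbb F_2).$$
Let $\eps_1,\dots,\eps_6$ be its diagonal idempotents. Each $T_j=\eps_jT\eps_j$ is also a quotient ring of $T$. For $j=1,5$ and an $A$-module $N$, put $N(j)=T\eps_j\otimes_AN$. This is an exact functor of $N$ whose values are flat $T$-modules. For a free module $P=A^{(S)}$ we extend the notation to all $j$ by putting $P(j)=(T\eps_j)^{(S)}$. If $i<j$, then $\eps_iT\eps_j=A$, so a map $P\to P'$ of free $A$-modules induces a map $P(i)\to P'(j)$. These induced maps respect composition. Put
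$$F=P^0(6),\qquad G=Q(1)\oplus Q(5)\oplus T\eps_2\oplus T\eps_3\oplus T\eps_4\oplus T\eps_6.$$
Let $\W$ be the class of flat $T$-modules $W$ such that $I\otimes_A(T_j\otimes_TW)=0$ for $j=1,5$. It is pure-closed, and it contains $F$ and the cyclic module $G$.

\begin{lem}\label{triang}
Every $W\in\W$ has a finite pure filtration with factors in $\Add(G)$, and $\Ext^1_T(W,F)=0$.
\end{lem}

\begin{proof}
Each $T\eps_j\oplus\dots\oplus T\eps_6$ is a two-sided ideal of $T$. The $j$th factor of this chain of ideals is $T\eps_j$, with right action through $T\to T_j$. Tensoring the chain with the flat module $W$ gives a filtration of $W$ with factors $T\eps_j\otimes_{T_j}(T_j\otimes_TW)$. Such a factor is a direct sum of copies of $Q(j)$ if $j=1,5$, and of $T\eps_j$ otherwise. The factors are flat, so the filtration is pure. For $j=1,5$ we have $\eps_jF\cong P^0$, whence $\Ext^1_T(Q(j),F)\cong\Ext_A^1(Q,P^0)=0$ by Lemma \ref{boole}. The other factors are projective.
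\end{proof}

Let $\Lambda$ be the $\mathbb F_2$-algebra with basis $1,e_n,d_n$ $(n\geq0)$, where the $e_n$ are orthogonal idempotents, $d_n=e_{n+1}d_ne_n$ and $d_md_n=0$. Put
$$R=T\otimes_{\mathbb F_2}\Lambda.$$
This ring has cardinality $\aleph_1$. An $R$-module $M$ gives a complex $M^\bullet$ of $T$-modules with $M^n=e_nM$, and the functor $M\mapsto M^\bullet$ is exact. We identify complexes of $T$-modules in degrees $\geq0$ with the $R$-modules $M$ such that $M=\bigoplus_ne_nM$. For example, $Re_n$ is the complex $T\xrightarrow{1}T$ in degrees $n$ and $n+1$. Define
$$C=R\oplus\underline G.$$
This module is generated by two elements.

\begin{lem}\label{FC}
The following statements hold.
\begin{enumerate}
\item $\FC$ contains all flat $R$-modules, and contains $\underline W$ for all $W\in\W$.
\item If $X\in\FC$, then $\HH^0(X^\bullet)\in\W$ and $0\to\HH^0(X^\bullet)\to X^0\to X^1\to\cdots$ is a pure exact complex of $T$-modules.
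\item If $Y\in\Prod(C^+)$ and $V$ is a complex of flat $T$-modules in degrees $\geq0$, then $\Tor^R_{\geq1}(Y,V)=0$.
\end{enumerate}
In particular, $C$ is $w^+$-tilting.
\end{lem}

\begin{proof}
(1) The class $\FC$ is pure-closed and contains $R$ and $\underline G$. Now use Lemma \ref{triang}.

(2) The assertion says that the groups
\begin{gather*}
\HH^{n+1}(X^\bullet),\qquad\Ker\bigl(B\otimes_T\ZZ^n(X^\bullet)\to B\otimes_TX^n\bigr),\\
\Tor_1^T(B,\HH^0(X^\bullet)),\qquad I\otimes_AT_j\otimes_T\HH^0(X^\bullet)
\end{gather*}
vanish for $n\geq0$, $j=1,5$ and all right $T$-modules $B$. As functors of $X$ they preserve direct limits. They vanish on $C$, because $R^\bullet$ is contractible and $G\in\W$. So Lemma \ref{functor} applies.

(3) We may assume that $Y=X^+$ with $X=C^{(S)}$. Put $K^n=\ZZ^n(X^\bullet)^{++}$. By (2), the complex $(X^{++})^\bullet$ has terms $K^n\oplus K^{n+1}$ and differential $(x,y)\mapsto(y,0)$. Hence, naturally in the complex $V$,
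$$\textstyle(Y\otimes_RV)^+\cong\Hom_R(V,X^{++})\cong\prod_{n\geq0}\Hom_T(V^n,K^n).$$
The modules $K^n$ are pure-injective, so $Y\otimes_R-$ preserves short exact sequences of complexes of flat $T$-modules. A projective resolution of $V$ by direct sums of the $Re_n$ is spliced from such sequences. This proves (3).

The last assertion follows from (3) and $R\in\FC$.
\end{proof}

\begin{lem}\label{yes}
Let $f:V\to W$ be a quasi-isomorphism of bounded complexes of flat $T$-modules in degrees $\geq0$. If all $W^n$ lie in $\W$, then $V$ is a $G_C$-flat $R$-module.
\end{lem}

\begin{proof}
The cone $0\to V^0\to W^0\oplus V^1\to W^1\oplus V^2\to\cdots$ of $f$ is a bounded exact complex of flat modules. So $L=\Coker(V^0\to W^0\oplus V^1)$ is flat. By Lemma \ref{FC}(1), the module
$$\textstyle X=\underline{W^0}\oplus\bigoplus_{n\geq0}Re_n\otimes_TV^{n+1}$$
lies in $\FC$. Here $X^0=W^0\oplus V^1$ and $X^n=V^n\oplus V^{n+1}$ for $n\geq1$. Embed $V$ in $X$ by $v\mapsto(fv,dv)$ in degree $0$ and by $v\mapsto(v,dv)$ in positive degrees. The cokernel is $V'=(L\to V^2\to V^3\to\cdots)$.

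The map $L\to W^1$ induced by $(w,v)\mapsto dw+fv$, together with $f^2,f^3,\dots$, defines a morphism from $V'$ to $W'=(W^1\to W^2\to\cdots)$, both complexes starting in degree $0$. Its cone $0\to L\to W^1\oplus V^2\to\cdots$ is exact. So $V'\to W'$ again satisfies the hypothesis, and we can iterate. We obtain an exact sequence $0\to V\to X\to X'\to\cdots$ with $X,X',\ldots\in\FC$, all of whose cycles are complexes of flat $T$-modules. By Lemma \ref{FC}(3) it is a coresolution and $V$ is $G_C$-flat.
\end{proof}

Let $u:P^0(1)\to P^0(6)=F$ be induced by the identity of $P^0$. Consider the following complex in degrees $0,1,2$:
$$M=\bigl(P^0(1)\xrightarrow{\binom du}P^1(1)\oplus F\xrightarrow{(d\ \,0)}P^2(1)\bigr).$$
The inclusion $F\subseteq M^1$ identifies $F$ with $\HH^1(M)$.

\begin{lem}\label{no}
The $R$-module $M$ is not $G_C$-flat.
\end{lem}

\begin{proof}
Suppose that it is. Then there are embeddings $M\subseteq X$ and $D=X/M\subseteq X'$, with $X,X'\in\FC$, which stay injective under $Y\otimes_R-$ for all $Y\in\Prod(C^+)$. Put $H=\HH^0(X^\bullet)$ and $H'=\HH^0(X'^\bullet)$. Both lie in $\W$ by Lemma \ref{FC}(2).

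For a $T$-module $N$ we have
$$(Re_0\otimes_TN)^+\cong N^+\otimes_Te_1R,\qquad(\underline N)^+\cong N^+\otimes_Te_0R.$$
By Lemma \ref{FC}(1) and \eqref{pure}, the first formula with $N=M^1$ shows that $M^1\to X^1$ is a pure monomorphism. The second shows that $D^0\to X'^0$ stays injective under $N^+\otimes_T-$ for all $N\in\W$.

The projective module $F$ lies in $\ZZ^1(X^\bullet)=dX^0$, so there is a map $s:F\to X^0$ such that $ds$ is the inclusion. The map $M^0\oplus F\to M^1$ given by $(m,x)\mapsto dm+x$ is injective with flat cokernel $(P^1/P^0)(1)$. Hence the composite $M^0\oplus F\to X^0\xrightarrow{d}X^1$ is a pure monomorphism. As $H$ is pure in $X^0$ and is killed by $d$, the map $H\oplus M^0\oplus F\to X^0$ is a pure monomorphism too. Dividing by $M^0$, we get a pure monomorphism
$$N=H\oplus F\longrightarrow D^0$$
whose image consists of cycles. Since $N\in\W$, the composite $N\to X'^0$ stays injective under $N^+\otimes_T-$, and so it is a pure monomorphism by \eqref{pure}. Thus $N$ is a pure submodule of $H'$, and $H'/N\in\W$. By Lemma \ref{triang}, the projection $N\to F$ extends to a map $\rho:H'\to F$.

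In the derived category of $T$ we have $X^\bullet\cong\underline H$ and $X'^\bullet\cong\underline{H'}$. Since $\rho(H)=0$, the morphism $D^\bullet\to X'^\bullet\xrightarrow{\rho}\underline F$ becomes zero when composed with $X^\bullet\to D^\bullet$. It therefore factors through the connecting morphism $D^\bullet\to M[1]$. The connecting map $\HH^0(D^\bullet)\to\HH^1(M)=F$ is the identity on $F$, so we obtain a morphism $M[1]\to\underline F$ inducing the identity on $\HH^0$. As $M$ is a bounded complex of projective modules, this morphism is represented by a chain map. That is, there is a map $(h\ \,1):P^1(1)\oplus F\to F$ with $hd=u$. Taking $\eps_1$-components gives a retraction of $P^0\to P^1$, contrary to Lemma \ref{boole}.
\end{proof}

\begin{proof}[Proof of Theorem B]
We have seen that $|R|=\aleph_1$ and that $C$ is finitely generated and $w^+$-tilting. For a morphism of complexes $g:U\to U'$, let $\Fib(g)$ be the complex with terms $U^n\oplus U'^{\,n-1}$ and differential $(x,y)\mapsto(dx,gx+dy)$. Consider the following complexes in degrees $0,1,2$:
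\begin{align*}
E&=\bigl(P^0(1)\to P^1(1)\to P^2(1)\bigr),\\
E'&=\bigl(P^0(2)\to P^1(3)\to P^2(4)\bigr),\\
E''&=\bigl(P^0(5)\to P^1(5)\to P^2(5)\bigr).
\end{align*}
The identity maps of the $P^i$ induce morphisms $E\xrightarrow{a}E'\xrightarrow{b}E''\xrightarrow{c}\underline F$, and $M=\Fib(cba)$. There are also quasi-isomorphisms $E\to\underline{Q(1)}[-2]$ and $E''\to\underline{Q(5)}[-2]$.

By Lemma \ref{yes}, the end terms of the exact sequence $0\to\underline F[-1]\to M\to E\to0$ are $G_C$-flat. By Lemma \ref{no} the middle term is not. So the $G_C$-flat modules are not closed under extensions.

Now put
$$g=\begin{pmatrix}ba&b\\0&cb\end{pmatrix}:E\oplus E'\longrightarrow E''\oplus\underline F.$$
The identity
$$\begin{pmatrix}1&0\\c&1\end{pmatrix}g\begin{pmatrix}1&0\\a&1\end{pmatrix}=\begin{pmatrix}0&b\\cba&0\end{pmatrix}$$
shows that $\Fib(g)\cong M\oplus\Fib(b)$. On the other hand, $ba$ induces a map $Q(1)\to Q(5)$, and the lower left entry of $g$ is zero. So $g$ induces a morphism
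$$\bar g:\underline{Q(1)}[-2]\oplus E'\longrightarrow\underline{Q(5)}[-2]\oplus\underline F,$$
and we get a quasi-isomorphism from $\Fib(g)$ to
$$\Fib(\bar g)=\bigl(P^0(2)\to P^1(3)\oplus F\to Q(1)\oplus P^2(4)\to Q(5)\bigr).$$
All terms of this complex lie in $\W$. By Lemma \ref{yes}, $M\oplus\Fib(b)$ is $G_C$-flat, although its summand $M$ is not.

Finally, suppose that $p:L\to M$ is a $G_C$-flat cover. The projection $M\oplus\Fib(b)\to M$ factors through $p$, so $p$ has a section $\sigma$. From $p(\sigma p)=p$ it follows that $\sigma p$ is invertible. Then $p$ is an isomorphism, contrary to Lemma \ref{no}. Hence $M$ has no $G_C$-flat cover.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR94} J. Ad\'amek and J. Rosick\'y, \emph{Locally Presentable and Accessible Categories}, London Math. Soc. Lecture Note Ser. 189, Cambridge Univ. Press, 1994.

\bibitem{BEGO22} D. Bennis, R. El Maaouy, J. R. Garc\'ia Rozas and L. Oyonarte, \emph{Relative Gorenstein flat modules and dimension}, Comm. Algebra \textbf{50} (2022).

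\bibitem{BEGO} D. Bennis, R. El Maaouy, J. R. Garc\'ia Rozas and L. Oyonarte, \emph{Relative Gorenstein flat modules and Foxby classes and their model structures}, arXiv:2205.02032.

\bibitem{BBE01} L. Bican, R. El Bashir and E. E. Enochs, \emph{All modules have flat covers}, Bull. London Math. Soc. \textbf{33} (2001), 385--390.

\bibitem{CPT10} S. Crivei, M. Prest and B. Torrecillas, \emph{Covers in finitely accessible categories}, Proc. Amer. Math. Soc. \textbf{138} (2010), 1213--1221.

\bibitem{Emm16} I. Emmanouil, \emph{On pure acyclic complexes}, J. Algebra \textbf{465} (2016), 190--213.

\bibitem{EK24} I. Emmanouil and I. Kaperonis, \emph{On K-absolutely pure complexes}, J. Algebra \textbf{640} (2024).

\bibitem{EJ00} E. E. Enochs and O. M. G. Jenda, \emph{Relative Homological Algebra}, de Gruyter Exp. Math. 30, Walter de Gruyter, 2000.

\bibitem{EJLR04} E. E. Enochs, O. M. G. Jenda and J. A. L\'opez-Ramos, \emph{The existence of Gorenstein flat covers}, Math. Scand. \textbf{94} (2004), 46--62.

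\bibitem{EIP20} S. Estrada, A. Iacob and M. A. P\'erez, \emph{Model structures and relative Gorenstein flat modules and chain complexes}, arXiv:1709.00658.

\bibitem{GHW26} Z. Gao, Z. Huang and Y. Wang, \emph{On extension closure of $\mathcal E$-Gorenstein flat modules}, Rend. Sem. Mat. Univ. Padova \textbf{156} (2026), 161--177.

\bibitem{HJ06} H. Holm and P. J{\o}rgensen, \emph{Semi-dualizing modules and related Gorenstein homological dimensions}, J. Pure Appl. Algebra \textbf{205} (2006), 423--445.

\bibitem{Nee08} A. Neeman, \emph{The homotopy category of flat modules, and Grothendieck duality}, Invent. Math. \textbf{174} (2008), 255--308.

\bibitem{Oso68} B. L. Osofsky, \emph{Upper bounds on homological dimensions}, Nagoya Math. J. \textbf{32} (1968), 315--322.

\bibitem{Pre09} M. Prest, \emph{Purity, Spectra and Localisation}, Encyclopedia Math. Appl. 121, Cambridge Univ. Press, 2009.

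\bibitem{SS20} J. \v{S}aroch and J. \v{S}\v{t}ov\'i\v{c}ek, \emph{Singular compactness and definability for $\Sigma$-cotorsion and Gorenstein modules}, Selecta Math. (N.S.) \textbf{26} (2020), Paper No. 23.

\bibitem{YL14} G. Yang and L. Liang, \emph{All modules have Gorenstein flat precovers}, Comm. Algebra \textbf{42} (2014), 3078--3085.

\end{thebibliography}

\end{document}
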